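# Moment estimates from modified log-Sobolev inequalities by halving the exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamczak, Bednorz and Wolff proved that a modified logarithmic Sobolev inequality, possibly defective, implies dimension-free $L^p$ Sobolev inequalities with Orlicz norms of the gradient. We give a short proof of their theorem and of its centered form, under the same hypotheses and with no loss in the constants. The proof uses Jensen's inequality, Hölder's inequality and a geometric series. It involves no differential inequality.

## 1. Introduction

### The theorem

Let $\Psi\colon\mathbb R^n\to[0,\infty)$ be a Borel function satisfying condition (C) of [1]. This means that $\Psi$ is even, vanishes exactly at $0$, is continuous at $0$ and tends to infinity at infinity, and that each map $\lambda\mapsto\Psi(\lambda x)/\lambda$ is non-decreasing and left-continuous on $(0,\infty)$. Assume that for some $K\ge1$ and $1<\alpha\le2\le\beta<\infty$,

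$$
K^{-1}\lambda^\alpha\,\Psi(x)\le\Psi(\lambda x)\le K\lambda^\beta\,\Psi(x)\qquad(x\in\mathbb R^n,\ \lambda\ge1).\tag{G}
$$

Let $\mu$ be an absolutely continuous probability measure on $\mathbb R^n$. The expectation $\mathbb E$, the norms $\|\cdot\|_t$ and the entropy $\operatorname{Ent}h=\mathbb E(h\log h)-\mathbb Eh\log\mathbb Eh$ refer to $\mu$. Assume that for some $D,d\ge0$ and all bounded locally Lipschitz $F>0$,

$$
\operatorname{Ent}F^2\le D\,\mathbb E\Big[F^2\,\Psi\Big(\frac{\nabla F}{F}\Big)\Big]+d\,\mathbb EF^2.\tag{LS}
$$

The number $d$ is called the *defect*. Put

$$
|x|_{\Psi_p}=\inf\{a>0:\Psi(px/a)\le p\},
$$

so that $|\lambda x|_{\Psi_p}=|\lambda|\,|x|_{\Psi_p}$ for real $\lambda$. Finally, put

$$
M=(KD)^{1/\alpha}\vee(KD)^{1/\beta},\qquad
L=\frac{(KD)^{1/\beta}}{\alpha-1}+\Big(\frac1{\alpha-1}+\beta^{1/\alpha}\Big)(KD)^{1/\alpha}.
$$

**Theorem 1.** *For every locally Lipschitz $f\colon\mathbb R^n\to\mathbb R$ and every $p\ge\beta$,*

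$$
\|f\|_p\le e^{2d/\beta}\|f\|_\beta+\frac{5.2}{\alpha-1}\,M\,\big\||\nabla f|_{\Psi_p}\big\|_p .
$$

**Theorem 2.** *If $d=0$, then for every integrable locally Lipschitz $f$ and every $p\ge\beta$,*

$$
\|f-\mathbb Ef\|_p\le32\,L\,\big\||\nabla f|_{\Psi_p}\big\|_p .
$$

These are the main results of Adamczak, Bednorz and Wolff [1, Theorems 3.1 and 3.4]. They have $2e=5.43\ldots$ in place of $5.2$ and an unspecified universal constant in place of $32$. An important feature of Theorem 1 is that the coefficient of the gradient term does not depend on $d$.

### Previous proofs

Aida and Stroock [4] treated $\Psi(x)=|x|^2$ by differentiating $t\mapsto\|f\|_t^2$. Their gradient coefficient depends on $d$. Their argument remains the standard one; see the recent survey [8]. Adamczak and Wolff [3] extended it to certain two-level functions $\Psi$. Adamczak, Polaczyk and Strzelecki [2] obtain moment estimates through Beckner inequalities, but they start from a different inequality, stated in terms of Dirichlet forms.

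The only proof of Theorems 1 and 2 that I know is the one in [1]. It derives a nonlinear differential inequality of the form

$$
x'\le a(t)\,x^{1-\alpha/2}+b(t)\,x^{1-\beta/2}+2d\,t^{-2}x
$$

for a multiple $x(t)$ of $\|f\|_t^2$. This is linearized above a threshold and integrated, with separate cases according to whether and where $x$ crosses the threshold. The integrating factor depends on $d$. Removing it from the gradient term takes further subcases and an extrapolation lemma for reverse Hölder inequalities. There are five branches in all. Theorem 2 then needs a separately proved Poincaré-type inequality.

### What is new

We replace this analysis by a single dichotomy, which compares $\operatorname{Ent}f^t/\mathbb Ef^t$ with $2d$.

- If this ratio is at most $2d$, Jensen's inequality gives $\|f\|_t\le e^{2d/\beta}\|f\|_\beta$ at once.
- Otherwise the defect is absorbed into the left side of (LS). The same Jensen inequality then bounds $\|f\|_t-\|f\|_{t/2}$ by the gradient, and we pass from $t$ to $t/2$.

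The defect is never accumulated, so it never enters the gradient term. No threshold has to be tracked, because small values of $\|f\|_t$ are covered by the trivial bound $\|f\|_t-\|f\|_{t/2}\le\|f\|_t$. The Poincaré-type inequality is an immediate consequence of the same estimates.

The two entropy estimates we combine are known, and both are proved below. The upper bound (4) is essentially the opening computation of [1], which follows [4]. The Jensen bound (2) is the usual passage from logarithmic Sobolev to Nash-type inequalities; see [5]. Its endpoint (3), and the use of that endpoint at a median, appear in Bobkov and Zegarliński [6]. Discrete recursions have also been used in other settings: for Laplace transforms under a Poincaré inequality in [4], and for moments in [7] and [2].

Sections 2 and 3 contain the complete proofs. Section 4 records by-products, including the answer to a question asked in [1].

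## 2. Proof of Theorem 1

Fix $p\ge\beta$ and let $G=\big\||\nabla f|_{\Psi_p}\big\|_p$, which we may assume finite. The gradient of $|f|\wedge R$ is almost everywhere $0$ or $\pm\nabla f$. By monotone convergence as $R\to\infty$, we may therefore assume that $f$ is nonnegative and bounded, and also that it is not $\mu$-almost everywhere zero. Write

$$
N_t=\|f\|_t,\qquad H_t=\frac{\operatorname{Ent}f^t}{\mathbb Ef^t},\qquad \kappa=1-\frac1\alpha,\qquad b_t=\frac12\Big(\frac tp\Big)^{\kappa}G,\qquad \omega(u)=u^\alpha+u^\beta .
$$

We use one numerical inequality:

$$
\min\{1,\,2a\,\omega(u)\}\le3\,(a^{1/\alpha}\vee a^{1/\beta})\,u\qquad(a,u\ge0).\tag{1}
$$

To check it, call the right side $3v$. It is clear if $v\ge1/3$. Otherwise $2a\,\omega(u)\le2\omega(v)\le2(v+v^2)\le3v$.

**Lemma.** *We have*

$$
N_s\ge N_t\,e^{-(1/s-1/t)H_t}\qquad(0<s<t),\tag{2}
$$

$$
\mu(f>0)\ge e^{-H_t}\qquad(t>0),\tag{3}
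$$

$$
H_t\le d+t\,KD\,\omega(b_t/N_t)\qquad(\beta\le t\le p).\tag{4}
$$

*Proof.* Under the probability measure $\nu=(f/N_t)^t\mu$, the function $Z=\log(f/N_t)$ has mean $H_t/t$. For $0\le s<t$, Jensen's inequality gives

$$
\int_{\{f>0\}}(f/N_t)^s\,d\mu=\int e^{(s-t)Z}\,d\nu\ge e^{(s-t)H_t/t}.
$$

This is (2) when $s>0$ and (3) when $s=0$.

For (4), note that (G) gives $\Psi(\lambda y)\le K\omega(\lambda)\Psi(y)$ for all $\lambda>0$. (For $\lambda<1$, apply the lower bound in (G) to the point $\lambda y$ and the factor $1/\lambda$.) Hence, whenever $\Psi(px/a)\le p$,

$$
\Psi(tx)\le Kp\,\omega(ta/p)\le Kt\,\omega\big((t/p)^\kappa a\big).
$$

The second step is $\omega(\theta u)\le\theta^\alpha\omega(u)$ with $\theta=(t/p)^{1/\alpha}\le1$. Taking the infimum, we may put $a=|x|_{\Psi_p}$.

We may assume $f>0$, by proving (4) for $f+\varepsilon$ and letting $\varepsilon\downarrow0$ with bounded convergence. Apply (LS) to $F=f^{t/2}$ and use the last display with $x=\nabla f/(2f)$. With $w=\frac12(t/p)^\kappa|\nabla f|_{\Psi_p}$, this gives

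$$
\operatorname{Ent}f^t\le d\,N_t^t+t\,KD\;\mathbb E\big[f^{t-\alpha}w^\alpha+f^{t-\beta}w^\beta\big].
$$

Since $t\ge\beta$ and $\|w\|_t\le\|w\|_p=b_t$, Hölder's inequality gives $\mathbb E[f^{t-\gamma}w^\gamma]\le N_t^{t-\gamma}b_t^\gamma$ for $\gamma\in\{\alpha,\beta\}$. Divide by $N_t^t$. ∎

**Proof of Theorem 1.** We claim that for $\beta<t\le p$,

$$
N_t\le e^{2d/\beta}N_\beta\qquad\text{or}\qquad N_t\le N_{t/2}+3Mb_t.\tag{5}
$$

If $H_t\le2d$, the first alternative follows from (2) with $s=\beta$. If $H_t>2d$, then (4) gives $H_t/t\le2KD\,\omega(b_t/N_t)$. By (2) with $s=t/2$, and then by (1),

$$
1-\frac{N_{t/2}}{N_t}\le1-e^{-H_t/t}\le\min\Big\{1,\frac{H_t}{t}\Big\}\le\frac{3Mb_t}{N_t}.
$$

This is the second alternative.

Now start at $t=p$ and halve $t$ until $N_t\le e^{2d/\beta}N_\beta$. This happens at the latest when $t\le\beta$. Adding up the increments in (5), we get

$$
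N_p\le e^{2d/\beta}N_\beta+\frac32MG\sum_{j\ge0}2^{-j\kappa}=e^{2d/\beta}N_\beta+\frac{3MG}{2(1-2^{-\kappa})}.
$$

Since $0<\kappa\le\frac12$, concavity gives

$$
1-2^{-\kappa}\ge2\kappa\,(1-2^{-1/2})\ge\frac{\alpha-1}{2+\sqrt2}.
$$

Finally, $\frac32(2+\sqrt2)<5.2$. ∎

## 3. Proof of Theorem 2

Let $d=0$. First let $f$ be as in Section 2, with $\mu(f>0)\le\frac12$. By (3) and (4),

$$
1\le2\log2\le2H_\beta\le2\beta KD\,\omega(b_\beta/N_\beta).
$$

Apply (1) with $a=\beta KD$. Since $b_\beta\le G/2$ and $\beta^{1/\beta}\le\frac32$, we obtain

$$
N_\beta\le\tfrac32\big((\beta KD)^{1/\alpha}\vee(\beta KD)^{1/\beta}\big)G\le\tfrac94LG.\tag{6}
$$

As $M/(\alpha-1)\le L$, Theorem 1 now gives $\|f\|_p\le8LG$. By truncation, this holds for every locally Lipschitz $f\ge0$ with $\mu(f>0)\le\frac12$.

For a general $f$ with median $m$, apply this bound to $(f-m)_+$ and to $(m-f)_+$. Their gradients are almost everywhere $0$ or $\pm\nabla f$. Therefore

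$$
\|f-\mathbb Ef\|_p\le2\|f-m\|_p\le32\,L\,\big\||\nabla f|_{\Psi_p}\big\|_p .\qquad∎
$$

## 4. By-products

Nothing in this section is needed for Theorems 1 and 2.

### The endpoint $\alpha=1$

Assume (C), (LS) and only the upper bound in (G). Since $\Psi(\lambda y)/\lambda$ is non-decreasing, $\Psi(\lambda y)\le(\lambda+K\lambda^\beta)\Psi(y)$ for all $\lambda>0$. The proof of (5) then applies with $\alpha=1$, $\kappa=0$ and $M=D\vee(KD)^{1/\beta}$. One only replaces $KD\,\omega(u)$ by $Du+KDu^\beta$, which is at most $\omega(Mu)$.

There are at most $\lceil\log_2(p/\beta)\rceil\le\log_2p$ halvings. So for $p\ge\beta$,

$$
\|f\|_p\le e^{2d/\beta}\|f\|_\beta+\tfrac32(\log_2p)\,\big(D\vee(KD)^{1/\beta}\big)\big\||\nabla f|_{\Psi_p}\big\|_p .
$$

This is [1, Proposition 3.2], with $\frac32\log_2p<2.2\log p$ in place of $6\log p$.

### Lower moments and the range of $p$

Return to the assumptions of Theorem 1. After stating that theorem, the authors of [1] ask whether

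$$
\|f\|_p\le C\Big(\|f\|_2+\big\||\nabla f|_{\Psi_p}\big\|_p\Big)\tag{7}
$$

holds for all $p\ge2$, with $C$ independent of $p$. Their bound of this type blows up as $p\downarrow\beta$. We show that (7) holds for all $p\ge\beta$ with $C=C(K,D,d,\alpha,\beta)$, and that it can fail for $2<p<\beta$.

**Proposition 3.**

(a) *Under the assumptions of Theorem 1, for $0<q<\beta\le p$,*

$$
\|f\|_p\le e^{(2d+1)/q}\|f\|_q+8L\,\big\||\nabla f|_{\Psi_p}\big\|_p .
$$

(b) *If $2<p<\beta$, there are $\Psi$ and $\mu$ on $\mathbb R$ satisfying those assumptions for which (7) fails for every finite $C$.*

*Proof.* (a) Make the reductions of Section 2. Taking $s=q$ instead of $s=\beta$ in the proof of (5) turns the first alternative into $N_t\le e^{2d/q}N_q$. Halve $t$ until this holds or $t\le\beta$. This gives

$$
N_p\le\max\{e^{2d/q}N_q,\;N_\beta\}+5.2\,LG.
$$

If $H_\beta\le d+\frac12$, then $N_\beta\le e^{(d+1/2)/q}N_q$ by (2). Otherwise (4) gives $1\le2\beta KD\,\omega(b_\beta/N_\beta)$, so (6) holds. In both cases (a) follows.

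(b) Take $\Psi(x)=|x|^\beta$, which satisfies (C) and (G) with $K=1$ and $\alpha=2$. Choose $r$ with $p-1<r<\beta-1$. Let $\mu$ have density $\rho(x)=c\,|\sin(\log x)|^r$ on $(0,1)$. Since $r<\beta-1$, the substitution $x=e^{-y}$ shows that

$$
J=\Big(\int_0^1\rho^{-1/(\beta-1)}\,dx\Big)^{1-1/\beta}<\infty .
$$

Let $g>0$ be bounded and locally Lipschitz, and let $S=\sup_{(0,1)}g$. Then

$$
\operatorname{Ent}g^\beta\le(\mathbb Eg^\beta)\log\frac{S^\beta}{\mathbb Eg^\beta}\le S^\beta,
\qquad
S\le\|g\|_\beta+\int_0^1|g'|\,dx\le\|g\|_\beta+J\|g'\|_\beta .
$$

Substituting $g=F^{2/\beta}$ gives (LS) with $D=(2J)^\beta$ and $d=2^\beta$.

Now let $x_k=e^{-k\pi}$ for $k\ge1$. Let $f_\varepsilon$ equal $1$ on $(-\infty,x_k]$, equal $0$ on $[x_k+\varepsilon,\infty)$, and be affine in between. The density vanishes to order $r$ at $x_k$, so $\mathbb E|f_\varepsilon'|^p=O(\varepsilon^{r+1-p})\to0$ as $\varepsilon\to0$. Since $|x|_{\Psi_p}=p^{1-1/\beta}|x|$, inequality (7) would imply

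$$
\mu\big((0,x_k)\big)^{1/p}\le C\,\mu\big((0,x_k)\big)^{1/2}.
$$

This is false for large $k$, because $p>2$ and $0<\mu((0,x_k))\to0$. ∎
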